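\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\pd}{\partial}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vH}{\mathbf{H}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vN}{\mathbf{N}}
\newcommand{\vR}{\mathbf{R}}
\newcommand{\vW}{\mathbf{W}}
\newcommand{\cB}{\mathcal{B}}
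\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\fkX}{\mathfrak{X}}
\newcommand{\fkT}{\mathfrak{T}}
\newcommand{\fkd}{\mathfrak{d}}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{\bfseries A Short Proof of Well-posedness for the 2D Plasma-Vacuum Interface Problem in Ideal Incompressible MHD%
\thanks{\textbf{MSC(2020):} 35Q35, 35R35, 76W05. \textbf{Keywords:} ideal MHD, plasma-vacuum interface, local well-posedness, non-degenerate magnetic fields, Hardy's inequality.}}
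\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textsc{Liu and Luo} proved that the two-dimensional plasma-vacuum interface problem for ideal incompressible MHD, without surface tension, is locally well-posed if the plasma and vacuum magnetic fields have no common zero on the interface. We give a short proof of this theorem. The main tool is an explicit change of coordinates that is conformal along the interface. In these coordinates, the cancellation between the plasma and vacuum pressures follows from an even reflection and Hardy's inequality. One contraction argument then gives existence, uniqueness, and weak Lipschitz dependence. No curvature equation, Dirichlet-Neumann calculus, or nonlinear energy functional is needed. The proof works in $H^s$ for every real $s>2$, whereas the original one requires $2s\in\mathbb N$, with $s\ge3$ for existence and $s\ge4$ for uniqueness.
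\end{abstract}

\tableofcontents

\section{Introduction}

We consider a planar, perfectly conducting, incompressible fluid that is separated from a fixed wall by a vacuum. In the absence of surface tension, its motion is governed by
\begin{subequations}\label{PV}
\begin{equation}\label{MHD}
(\text{MHD})\ \begin{cases}
\pd_t\vv+(\vv\cdot\nabla)\vv+\nabla p=(\vh\cdot\nabla)\vh&\text{in }\Omega_t,\\
\pd_t\vh+(\vv\cdot\nabla)\vh=(\vh\cdot\nabla)\vv&\text{in }\Omega_t,\\
\dive\vv=\dive\vh=0&\text{in }\Omega_t,
\end{cases}
\end{equation}
\begin{equation}\label{Max}
(\text{pre-Maxwell})\quad \dive\vH=\curl\vH=0\quad\text{in }\cV_t,
\end{equation}
\begin{equation}\label{BC}
(\text{BC})\ \begin{cases}
\vv\cdot\vn=\mathfrak s,\quad \vh\cdot\vn=\vH\cdot\vn=0,\quad p=\frac12\abs{\vH}^2&\text{on }\Gamma_t,\\
N^1H^2-N^2H^1=\cJ&\text{on }\cS.
\end{cases}
\end{equation}
\end{subequations}
The wall $\cS$ is a Jordan curve with outer unit normal $\vN$, and it encloses a domain $\cU\subset\R^2$. The interface $\Gamma_t\subset\cU$ is a Jordan curve with outer unit normal $\vn$ and normal speed $\mathfrak s$. The plasma fills the interior $\Omega_t$ of $\Gamma_t$, and the vacuum $\cV_t$ is the annular region between the two curves. The unknown fields are the velocity $\vv$, the total pressure $p$, and the magnetic fields $\vh$ and $\vH$. The wall current $\cJ$ is given.

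\subsection{Backgrounds and Related Works}

The local theory without surface tension depends on a stability condition at the interface. Three such conditions are relevant here.
\begin{itemize}
\item \textbf{The Rayleigh-Taylor sign condition $-\nabla_\vn p>0$, with no vacuum field.}

A priori estimates are due to \textsc{Hao and Luo} \cite{HL}, and solutions were constructed by \textsc{Gu and Wang} \cite{GW}. For low-regularity results, see \textsc{Ifrim, Pineau, Tataru, and Taylor} \cite{IPTT} and \textsc{Hao and Yang} \cite{HY}.

\item \textbf{Non-collinearity $\abs{\vh\times\vH}>0$ in three dimensions.}

\textsc{Trakhinin} \cite{Tra} introduced this condition for compressible flows. In the incompressible case, \textsc{Morando, Trakhinin, and Trebeschi} \cite{MTT} treated the linearized problem. \textsc{Sun, Wang, and Zhang} \cite{SWZ19} solved the nonlinear problem for graphs over a torus, by the method of their work on current-vortex sheets \cite{SWZ18}. \textsc{Liu and Xin} \cite{LX} allowed general interfaces.

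\item \textbf{Non-degeneracy $\abs{\vh}+\abs{\vH}>0$ in two dimensions.}

The compressible problem was solved by \textsc{Morando, Secchi, Trakhinin, Trebeschi, and Yuan} \cite{MSTTY}. For \eqref{PV}, well-posedness is the main theorem of \textsc{Liu and Luo} \cite[Theorem 1.1]{LL}. Their proof follows the geometric method of \textsc{Shatah and Zeng} \cite{SZ08,SZ11}. It derives a second-order evolution equation for the curvature, compares the two Dirichlet-Neumann operators of $\Gamma_t$, and reconstructs the curve from a modified curvature. More recently, \textsc{Cai} \cite{Cai} proved global stability of a flat interface in a strong constant field when $\vH\equiv0$, and sketched the local theory in that setting.
\end{itemize}

\subsection{Main Results}

As in \cite{LL}, spaces on moving domains are understood in a fixed \emph{reference frame} (\S\ref{sec frame}). The interface is written as a graph of height $f$ over a smooth curve $\Gamma_*$. A diffeomorphism $\Phi_f$ maps fixed regions $\Omega_*,\cV_*$ onto $\Omega_t,\cV_t$, and we write $\ul u:=u\circ\Phi_f$. Solutions satisfy the equations in the sense of distributions, with $\ul p\in L^\infty_tH^1$ and $\vH(t)\in L^2$. The condition on $\cS$ is taken in the weak form \eqref{weak psi}. The distance between two solutions in the same frame is
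\[
\fkd(t):=\norm{f-\wt f}_{H^{s-\frac12}}+\norm{\ul\vv-\ul{\wt\vv}}_{H^{s-1}(\Omega_*)}+\norm{\ul\vh-\ul{\wt\vh}}_{H^{s-1}(\Omega_*)}.
\]

\begin{theorem}\label{thm}
Let $s>2$ be real. Suppose that $\Gamma_0\in H^{s+\frac12}$, that $\cS$ is Lipschitz, and that $\cJ\in\Lip([0,T_0];L^2(\cS))$. Let $\vv_0,\vh_0\in H^s(\Omega_0)$ be divergence free, with $\vh_0\cdot\vn=0$ on $\Gamma_0$, and let $\vH_0$ be the vacuum field determined by $\Gamma_0$ and $\cJ(0)$. Assume that
\[
\abs{\vh_0}+\abs{\vH_0}\ge2\lambda_0>0\quad\text{on }\Gamma_0.
\]
\begin{enumerate}
\item[\upshape(i)] \textbf{Existence and uniqueness.} For some $T>0$, problem \eqref{PV} has a unique solution on $[0,T]$ with these data and with
\[
\vv,\vh\in C^0_tH^s(\Omega_t),\qquad\Gamma_t\in C^0_tH^{s+\frac12}.
\]
It satisfies $\abs{\vh}+\abs{\vH}\ge\lambda_0$ on $\Gamma_t$, and $\zeta\vH\in C^0_tH^s(\cV_t)$ for all $\zeta\in C_c^\infty(\cU)$.

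\item[\upshape(ii)] \textbf{Weak Lipschitz dependence.} Consider all data that fit a given frame in the sense of \S\ref{sec frame}, with a common $\lambda_0$ and a common bound for $(f_0,\ul{\vv_0},\ul{\vh_0},\cJ)$ in $H^{s+\frac12}\times H^s\times H^s\times\Lip_tL^2$. They have a common existence time $T$, and any two of the solutions satisfy
\[
\sup_{[0,T]}\fkd\le C\Big(\fkd(0)+\sup_{[0,T]}\norm{\cJ-\wt\cJ}_{L^2(\cS)}\Big).
\]

\item[\upshape(iii)] \textbf{The vacuum field up to the wall.} If $\cS\in H^{s-\frac12}$ and $\cJ,\wt\cJ\in C^0_tH^{s-\frac32}(\cS)$, then $\vH\in C^0_tH^{s-1}(\cV_t)$, and at each time
\[
\norm{\ul\vH-\ul{\wt\vH}}_{H^{s-1}(\cV_*)}\le C\big(\fkd+\norm{\cJ-\wt\cJ}_{H^{s-\frac32}(\cS)}\big).
\]
If $\cS\in H^{s+\frac12}$ and $\cJ\in C^0_tH^{s-\frac12}(\cS)$, then $\vH\in C^0_tH^s(\cV_t)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{LL} assumes $2s\in\mathbb N$, $s\ge3$, $\cS\in H^{s-\frac12}$, and $\cJ\in C^0_tH^{s-\frac12}\cap C^1_tH^{s-\frac32}$. It asserts uniqueness and Lipschitz dependence for $s\ge4$. Theorem \ref{thm} contains that statement, with one necessary correction. In \cite{LL}, the field $\vH$ is said to be $H^s$ up to a wall of class $H^{s-\frac12}$. This can fail already at $t=0$, as we show in Appendix \ref{app}, so the last assertion of (iii) assumes $\cS\in H^{s+\frac12}$. The separate theorems of \cite{LL} that involve surface tension are not considered here.
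\end{remark}

\subsection{Crucial Strategies}

We use the unknowns of \textsc{Sun, Wang, and Zhang} \cite{SWZ18,SWZ19}, whose work is the closest to ours in method: the height $f$, its time derivative, the vorticity, and the current. The normal component of the momentum equation is a wave equation
\[
\pd_t^2f+2c\,\pd_\theta\pd_tf+(c^2-\mu)\,\pd_\theta^2f=G,\qquad\mu\simeq\abs{\vh}^2+\abs{\vH}^2 .
\]
To propagate $f\in H^{s+\frac12}$ one needs $G\in H^{s-\frac12}$. However, $G$ contains the sum
\begin{equation}\label{sum}
\nabla_\vn p+\nabla_\vn\big(\tfrac12\abs{\vH}^2\big),
\end{equation}
and each of its terms lies only in $H^{s-\frac32}$. In \cite{SWZ19,LL} the missing derivative comes from the theorem that the interior and exterior Dirichlet-Neumann operators differ by an operator of order zero \cite{SZ08,SWZ18}. Our proof is shorter for three reasons.

First, we choose $\Phi_f$ to be affine in $f$ and \emph{conformal along the interface}. The pulled-back Laplacian then has the flat principal part on $\Gamma_*$. By Hardy's inequality, both pressures equal one explicit function, even in the normal variable, up to errors that are one derivative smoother. This function drops out of \eqref{sum} (Proposition \ref{prop key}).

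Second, every coefficient is built from fixed linear maps, products, quotients, and scalar elliptic problems. Each of these operations preserves Lipschitz dependence at the two levels $s$ and $s-1$. Hence the difference estimates need no separate computation.

Third, the reduced equations say exactly that the residuals of \eqref{MHD} have zero curl and zero normal trace. The return to \eqref{PV} therefore takes a few lines (Lemma \ref{lem equiv}).

Several other ingredients are borrowed. The map $\Phi_f$ is an extension of the type used by \textsc{Beurling and Ahlfors} \cite{BA} and \textsc{Semmes} \cite{Sem}, and it gains half a derivative like the regularizing diffeomorphisms of \textsc{Lannes} \cite{Lan}. Graphs over a reference curve and iterates with constant divergence appear in \cite{SZ11,LL}. The scheme of a bound in a strong norm and a contraction in a weak norm is that of \textsc{Kato} \cite{Kato}. No result on free boundary problems is used. We quote only standard properties of Sobolev spaces, the Dirichlet problem with constant coefficients, and Friedrichs' $L^2$ theorem.

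The reduced equations are derived in \S\ref{sec geo}, and their coefficients are estimated in \S\ref{sec tech}. The linear theory is in \S\ref{sec lin}. The iteration is defined in \S\ref{sec ite} and closed in \S\ref{sec est}. Appendix \ref{app} treats the wall.

\section{Geometrical Analysis}\label{sec geo}

We identify $\R^2$ with $\mathbb C$, keep the dot for the real inner product, and put $\nabla^\perp=(-\pd_2,\pd_1)$ and $\T=\R/2\pi\mathbb Z$. Let $\gamma(t,\cdot)\colon\T\to\Gamma_t$ be a counterclockwise parametrization, and set
\[
\vm:=-i\,\pd_\theta\gamma=\abs{\pd_\theta\gamma}\,\vn .
\]
The conditions on $\vv\cdot\vn$, $\vh\cdot\vn$, and $\vH\cdot\vn$ in \eqref{BC} mean that
\begin{equation}\label{cbB}
\vv=\pd_t\gamma+c\,\pd_\theta\gamma,\qquad\vh=b\,\pd_\theta\gamma,\qquad\vH=B\,\pd_\theta\gamma\qquad\text{on }\Gamma_t
\end{equation}
for some real functions $c,b,B$. We use the Els\"asser variables $\vz_\pm:=\vv\pm\vh$ and the notation
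\[
\mu:=b^2+B^2,\qquad P:=\tfrac12\abs{\vH}^2,\qquad\Pi:=\vm\cdot(\nabla p+\nabla P)\circ\gamma,
\]
\[
\cB_\pm:=\sum_{j=1}^2\big(\pd_1z_\mp^j\,\pd_jz_\pm^2-\pd_2z_\mp^j\,\pd_jz_\pm^1\big).
\]

In the next lemma we assume that $\pd_t^j\gamma\in L^\infty_tH^{s+\frac12-j}$ for $j\le2$, that $\ul\vv,\ul\vh\in L^\infty_tH^s\cap\Lip_tH^{s-1}$, that $\ul p\in L^\infty_tH^s$, and that $\ul\vH\in L^\infty_tH^s$ near the interface. Since $s>2$, this justifies the traces and chain rules below for almost every $t$.

\begin{lemma}\label{lem equiv}
Suppose that \eqref{cbB} holds, that $\curl\vH=0$, and that
\[
\dive\vv=\beta(t),\qquad\beta(0)=0,\qquad\dive\vh=0,\qquad-\Delta p=\tr(\nabla\vz_+\nabla\vz_-)\qquad\text{in }\Omega_t .
\]
Then \eqref{MHD} is equivalent to
\begin{align}
\vm\cdot\big[\pd_t^2\gamma+2c\,\pd_\theta\pd_t\gamma+(c^2-\mu)\,\pd_\theta^2\gamma\big]+\Pi&=0\quad\text{on }\T,\label{wave}\\
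(\pd_t+\vz_\mp\cdot\nabla)\curl\vz_\pm+\cB_\pm&=0\quad\text{in }\Omega_t.\label{curl}
\end{align}
\end{lemma}

\begin{proof}
Put $\vR_\pm:=(\pd_t+\vz_\mp\cdot\nabla)\vz_\pm+\nabla p$. System \eqref{MHD} says that $\vR_\pm=0$ and $\beta=0$. Direct differentiation shows that $\curl\vR_\pm$ is the left side of \eqref{curl}, and that $\dive\vR_\pm=\beta'(t)$.

By \eqref{cbB}, the operator $\pd_t+\vz_\mp\cdot\nabla$ acts on traces as $\pd_t+(c\mp b)\pd_\theta$, and the trace of $\vz_\pm$ is $\pd_t\gamma+(c\pm b)\pd_\theta\gamma$. Since $\vm\cdot\pd_\theta\gamma=0$,
\[
\vm\cdot\vR_\pm=\vm\cdot\big[\pd_t^2\gamma+2c\,\pd_\theta\pd_t\gamma+(c^2-b^2)\,\pd_\theta^2\gamma\big]+\vm\cdot\nabla p .
\]
Similarly, $\curl\vH=0$ gives $\vm\cdot\nabla P=\vm\cdot(\vH\cdot\nabla)\vH=B^2\,\vm\cdot\pd_\theta^2\gamma$. So $\vm\cdot\vR_\pm$ is the left side of \eqref{wave}. Thus \eqref{MHD} implies \eqref{wave}--\eqref{curl}.

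Conversely, \eqref{wave} gives $\beta'\abs{\Omega_t}=\int_{\Gamma_t}\vR_\pm\cdot\vn=0$, so $\beta\equiv0$. By \eqref{curl}, the fields $\vR_\pm$ then have zero divergence, curl, and normal trace. They vanish because $\Omega_t$ is simply connected.
\end{proof}

\section{Technical Preparations}\label{sec tech}

Time plays no role in this section. We write $\abs{\cdot}_r$ for the norm of $H^r(\T)$ and $\norm{\cdot}_r$ for the $H^r$ norm on a two-dimensional domain. Constants may always depend on $s$, $\cU$, and the frame.

\subsection{Reference Frames}\label{sec frame}

Let $D:=-i\pd_\theta$. For a Schwartz function $\rho$, a cutoff $\chi\in C_c^\infty(\R)$, and $r\ge0$,
\begin{equation}\label{ext}
\norm{\chi(y)\rho(yD)w}_{H^r(\R\times\T)}+\norm{\chi(y)\rho(y\abs D)w}_{H^r(\R\times\T)}\lesssim\abs w_{r-\frac12}.
\end{equation}
Indeed, the Fourier modes in $\theta$ are orthogonal, and scaling in $y$ gives $\norm{\rho(\pm\ell y)e^{i\ell\theta}}_r\lesssim\abs\ell^{r-\frac12}$ for $\ell\ne0$.

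Let $\gamma_*$ be a regular counterclockwise parametrization of a smooth Jordan curve $\Gamma_*\subset\cU$, which splits $\cU$ into an inner region $\Omega_*$ and an outer region $\cV_*$. Put
\[
\nu:=-i\gamma_*',\qquad X(y,\theta):=\gamma_*(\theta)+y\,\nu(\theta).
\]
Choose $\delta>0$ so that $X$ embeds $[-2\delta,2\delta]\times\T$ in $\cU$, and use $(y,\theta)$ as coordinates there. Let $\cC:=\{0<y<\delta\}\subset\cV_*$, and fix $\chi\in C_c^\infty(-\frac\delta2,\frac\delta2)$ equal to $1$ near $0$. For a real function $f$ on $\T$, define
\begin{equation}\label{Phi}
\gamma:=\gamma_*+f\nu,\qquad Ef:=\chi(y)\,e^{yD-y^2D^2}(f\nu),\qquad\Phi=\Phi_f:=\mathrm{Id}+Ef,
\end{equation}
where $Ef$ is extended by zero to $\R^2$. Since $\nu+D(f\nu)=-i\pd_\theta\gamma$, the map $\Psi:=\Phi\circ X$ satisfies
\begin{equation}\label{CR}
\Psi=\gamma,\qquad\pd_y\Psi=-i\,\pd_\theta\Psi=\vm\qquad\text{at }y=0 .
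\end{equation}
These are the Cauchy-Riemann equations along the interface.

Let $\rho(\xi)=e^{\xi-\xi^2}$. The operators $\rho(yD)$ and $\rho'(yD)$ are bounded on $L^\infty(\T)$ uniformly in $y$, because $\rho$ and $\rho'$ have integrable Fourier transforms. Therefore
\[
\norm{\nabla Ef}_{L^\infty}\le K\norm f_{C^1},
\]
where $K\ge1/\delta$ depends only on $\chi$, $\delta$, $\norm{\gamma_*}_{C^2}$, and $\norm{\nabla X^{-1}}_{L^\infty}$. We call $f\in H^{s+\frac12}(\T)$ \emph{admissible} if $\norm f_{C^1}<1/(2K)$. In that case $\abs{\nabla\Phi-I}\le\frac12$ in the operator norm. Hence $\Phi$ is a diffeomorphism of the plane, equal to the identity outside $\{\abs y<\frac\delta2\}$, and it is of class $H^{s+1}$ by \eqref{ext}. It maps $\Gamma_*$ onto $\Gamma_f:=\gamma(\T)$, and $\Omega_*,\cV_*$ onto the corresponding regions $\Omega_f,\cV_f$. Moreover,
\[
\det\nabla\Phi\ge\tfrac14,\qquad\nu\cdot\vm=\gamma_*'\cdot(\nabla\Phi)\gamma_*'\ge\tfrac12\abs{\gamma_*'}^2 .
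\]
Derivatives are pulled back by
\begin{equation}\label{A}
\ul{\nabla u}=(\nabla\Phi)^{-\top}\nabla\ul u,\qquad(\det\nabla\Phi)\,\ul{\Delta u}=\dive(A\nabla\ul u),
\end{equation}
where $A:=(\det\nabla\Phi)(\nabla\Phi)^{-1}(\nabla\Phi)^{-\top}\ge\frac13I$.

We recall that, for real $r>1+d/2$, the $H^r$ diffeomorphisms in dimension $d$ form a topological group that acts continuously by composition on $H^\sigma$, $0\le\sigma\le r$ \cite{IKT}. Thus $\Phi$ preserves $H^\sigma$ for $0\le\sigma\le s+1$, and the solution class of Theorem \ref{thm} does not depend on the frame.

Initial data \emph{fit the frame} if $\Gamma_0=\Gamma_{f_0}$ with $\norm{f_0}_{C^1}<1/(4K)$. Every $\Gamma_0\in H^{s+\frac12}$ fits some frame. To see this, take for $\gamma_*$ the mollifications of a regular parametrization of $\Gamma_0$. They converge in $C^2$, since $s+\frac12>\frac52$. So $\delta$ and $K$ can be kept fixed, while $\Gamma_0$ is a graph whose height $f_0\in H^{s+\frac12}$ tends to zero in $C^1$. From now on the frame is fixed.

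\subsection{Product Estimates}

On a smooth bounded domain or a torus of dimension $d$, for $r>d/2$ and $0\le\sigma\le r$,
\begin{equation}\label{prod}
\norm{uw}_{H^\sigma}\lesssim\norm u_{H^r}\norm w_{H^\sigma},\qquad
\norm{uw}_{H^r}\lesssim\norm u_{L^\infty}\norm w_{H^r}+\norm u_{H^r}\norm w_{L^\infty}.
\end{equation}
Also, $\norm{1/u}_{H^r}$ is bounded in terms of $\norm u_{H^r}$ and $\inf\abs u>0$; see \cite[Ch.~13]{Tay}. We record their use once and for all. Our unknown will be
\[
U=(f,\phi,\omega_+,\omega_-)\in\X^s:=H^{s+\frac12}(\T)\times H^{s-\frac12}(\T)\times H^{s-1}(\Omega_*)\times H^{s-1}(\Omega_*),
\]
where $\phi$ stands for $\pd_tf$ and $\omega_\pm$ for $\ul{\curl\vz_\pm}$. A \emph{state} is a pair $Z=(U,\cJ)\in\X^s\times L^2(\cS)$ with $f$ admissible. We put $\norm Z_{\X^r}:=\norm U_{\X^r}+\norm\cJ_{L^2(\cS)}$ for $r=s,s-1$.

\begin{defi}
A function $F=F(Z)$ on a fixed curve or domain has \emph{class $\sigma$} if, for every $M$, there is $C_M$ such that
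\[
\norm{F(Z)}_{H^\sigma}\le C_M,\qquad\norm{F(Z)-F(\wt Z)}_{H^{\sigma-k}}\le C_M\norm{Z-\wt Z}_{\X^{s-k}}\quad(k=0,1)
\]
for all states with $\norm Z_{\X^s},\norm{\wt Z}_{\X^s}\le M$.
\end{defi}

Two rules will be used constantly.
\begin{enumerate}
\item[(R1)] A fixed linear map that is bounded $H^{\sigma-k}\to H^{\sigma'-k}$ for $k=0,1$ takes class $\sigma$ to class $\sigma'$. This covers inclusions, derivatives, traces (if $\sigma>\frac32$), and the extensions \eqref{ext}.
\item[(R2)] If $\sigma>1$, class $\sigma$ is closed under products, and under reciprocals of functions that stay uniformly away from zero.
\end{enumerate}
Rule (R2) follows from \eqref{prod} and the identities $uw-\wt u\wt w=(u-\wt u)w+\wt u(w-\wt w)$ and $1/u-1/\wt u=(\wt u-u)/(u\wt u)$.

For example, $\vm$ has class $s-\frac12$ and $\Phi$ has class $s+1$. The functions $E\phi$, $(\nabla\Phi)^{-1}$, $\det\nabla\Phi$, and $A$ have class $s$. If $\ul u$ has class $\sigma\in\{s,s+1\}$, then $\ul{\nabla u}$ has class $\sigma-1$.

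\subsection{Uniform Elliptic Estimates}

The next lemma is standard. We include the proof because we need fractional indices.

\begin{lemma}\label{lem ell}
Let $\cD\subset\R^2$ be a smooth bounded domain and $r>1$. Let $A\in H^r(\cD)$ be symmetric, with $A\ge\lambda I$ for some $\lambda>0$. Then $u\mapsto(\dive(A\nabla u),u|_{\pd\cD})$ is an isomorphism from $H^{r+1}(\cD)$ onto $H^{r-1}(\cD)\times H^{r+\frac12}(\pd\cD)$. Its inverse is bounded in terms of $\cD$, $r$, $\lambda$, and $\norm A_r$.
\end{lemma}

\begin{proof}
For constant $A$ this is classical \cite[Ch.~2]{LM}, and the bound is uniform on compact sets of positive matrices. By the method of continuity it suffices to prove the a priori bound. After subtracting an extension of the trace, we may assume that $u|_{\pd\cD}=0$. Put $F=\dive(A\nabla u)$.

Take a partition of unity $\{\zeta_j\}$ subordinate to discs of radius $\varepsilon$ with centres $x_j\in\overline\cD$. Let $0\le\wt\zeta_j\le1$ be cutoffs equal to $1$ on these discs and supported in their doubles. Then
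\[
\dive\big(A(x_j)\nabla(\zeta_ju)\big)=\dive\big(\wt\zeta_j(A(x_j)-A)\nabla(\zeta_ju)\big)+\zeta_jF+\nabla\zeta_j\cdot A\nabla u+\dive(uA\nabla\zeta_j).
\]
Since $H^r\subset C^{0,a}$ for some $a>0$, the constant-coefficient estimate and \eqref{prod} give
\[
\norm{\zeta_ju}_{r+1}\le C\varepsilon^a\norm{\zeta_ju}_{r+1}+C_\varepsilon\big(\norm F_{r-1}+\norm u_r+\norm u_{C^1}\big),
\]
with $C$ independent of $\varepsilon$. Fix $\varepsilon$ with $C\varepsilon^a\le\frac12$ and sum over $j$. As $r+1>2$, interpolation bounds $\norm u_r+\norm u_{C^1}$ by an arbitrarily small multiple of $\norm u_{r+1}$ plus a multiple of $\norm u_1$. Finally, $\norm u_1\lesssim\norm F_0$ by the energy estimate.
\end{proof}

\begin{cor}\label{cor ell}
Let $\cD$ be $\Omega_*$ or $\cC$, and let $A$ be as in \eqref{A}. If $F$ has class $s-1$ on $\cD$ and $g$ has class $s+\frac12$ on $\pd\cD$, then the unique $H^1$ solution of $\dive(A\nabla u)=F$, $u|_{\pd\cD}=g$, has class $s+1$.
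\end{cor}

\begin{proof}
Lemma \ref{lem ell} with $r=s$ bounds $u$. For two states, apply it with $r=s-k$ to
\[
\dive\big(A\nabla(u-\wt u)\big)=F-\wt F-\dive\big((A-\wt A)\nabla\wt u\big),
\]
and use $\norm{(A-\wt A)\nabla\wt u}_{s-k}\lesssim\norm{A-\wt A}_{s-k}\norm{\wt u}_{s+1}$.
\end{proof}

\subsection{Div-Curl Systems}

For a state $Z$, put $\beta:=\abs{\Omega_f}^{-1}\int_\T\phi\,\nu\cdot\vm\,d\theta$. Here $\abs{\Omega_f}=\frac12\int_\T\gamma\cdot\vm\,d\theta\ge\frac14\abs{\Omega_*}$, so the constant function $\beta$ has every class.

\begin{prop}\label{prop fields}
Each state determines unique fields $\vv,\vh$ on $\Omega_f$ with
\[
\dive\vv=\beta,\quad\dive\vh=0,\quad\ul{\curl(\vv\pm\vh)}=\omega_\pm,\qquad(\vv-\phi\nu)\cdot\vm=\vh\cdot\vm=0\ \text{ on }\Gamma_f,
\]
and a unique vacuum field $\vH$ on $\cV_f$, tangent to $\Gamma_f$, with wall current $\cJ$. The fields $\ul\vv,\ul\vh$ have class $s$ on $\Omega_*$, and $\ul\vH$ has class $s$ on $\cC$. The functions $c,b,B,\mu$ defined by \eqref{cbB}, with $\phi\nu$ in place of $\pd_t\gamma$, have class $s-\frac12$.
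\end{prop}

\begin{proof}
Since $\Omega_f$ is simply connected, we must have $\vv=\frac\beta2x+\nabla^\perp u$ and $\vh=\nabla^\perp w$. Note that $\vm\cdot\nabla^\perp u=-\pd_\theta(u\circ\gamma)$. So the conditions become
\begin{align*}
\ul{\Delta u}&=\tfrac12(\omega_++\omega_-),&\pd_\theta(u\circ\gamma)&=\big(\tfrac\beta2\gamma-\phi\nu\big)\cdot\vm,\\
\ul{\Delta w}&=\tfrac12(\omega_+-\omega_-),&\pd_\theta(w\circ\gamma)&=0.
\end{align*}
The function $(\frac\beta2\gamma-\phi\nu)\cdot\vm$ has class $s-\frac12$, and its mean is zero by the choice of $\beta$. Normalize $u\circ\gamma$ and $w\circ\gamma$ to have mean zero. We obtain two Dirichlet problems with boundary data of class $s+\frac12$. By Corollary \ref{cor ell}, $\ul u$ and $\ul w$ have class $s+1$.

The field $\vH$ has no flux through $\Gamma_f$. Hence $\vH=\nabla^\perp\psi$ with $\psi$ single valued and $\psi=0$ on $\Gamma_f$. The remaining conditions are $\Delta\psi=0$ and $\nabla_\vN\psi=\cJ$, that is,
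\begin{equation}\label{weak psi}
\int_{\cV_*}A\nabla\ul\psi\cdot\nabla\zeta\,dx=\int_\cS\cJ\zeta\,d\ell\qquad\text{for all }\zeta\in H^1(\cV_*)\text{ with }\zeta|_{\Gamma_*}=0 .
\end{equation}
The Lax-Milgram lemma gives a unique solution. Since $H^{s-1}\subset L^\infty$, it also gives
\begin{equation}\label{H1}
\norm{\ul\psi}_{H^1(\cV_*)}\le C_M,\qquad\norm{\ul\psi-\ul{\wt\psi}}_{H^1(\cV_*)}\le C_M\norm{Z-\wt Z}_{\X^{s-1}}.
\end{equation}
Outside $\{0<y<\frac\delta2\}$ we have $A=I$, so $\ul\psi$ is harmonic there. By interior estimates and \eqref{H1}, it has every class near $\{y=\delta\}$. Corollary \ref{cor ell} now shows that $\ul\psi$ has class $s+1$ on $\cC$.

The assertions about the three fields follow from \eqref{A}. Finally, $c=(\vv\circ\gamma-\phi\nu)\cdot\pd_\theta\gamma/\abs{\pd_\theta\gamma}^2$ has class $s-\frac12$ by (R1) and (R2), and so do $b$, $B$, and $\mu$.
\end{proof}

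\subsection{Cancellation of the Pressures}

The following proposition is the central step.

\begin{prop}\label{prop key}
For a state $Z$ with the fields of Proposition \ref{prop fields}, let $p$ solve
\[
-\Delta p=\tr(\nabla\vz_+\nabla\vz_-)\ \text{ in }\Omega_f,\qquad p=P\ \text{ on }\Gamma_f .
\]
Then $\ul p$ has class $s$, and $\Pi=\vm\cdot(\nabla p+\nabla P)\circ\gamma$ has class $s-\frac12$.
\end{prop}

\begin{proof}
\emph{Step 1: an even extension.} The common boundary value $g:=P\circ\gamma$ has class $s-\frac12$. Set
\[
g^\sharp:=\chi(y)\,e^{-\abs y\abs D}g .
\]
We treat the sides $y>0$ and $y<0$ separately, and write $\pd$ for derivatives in $(y,\theta)$. On each side,
\begin{equation}\label{gsharp}
g^\sharp\ \text{ has class }s,\qquad y\,\pd^2g^\sharp\ \text{ and }\ (\pd_y^2+\pd_\theta^2)g^\sharp\ \text{ have class }s-1 .
\end{equation}
The first claim is \eqref{ext}, with a Schwartz function $\rho$ equal to $e^{-\xi}$ for $\xi\ge0$. Terms in which a derivative falls on $\chi$ are supported away from $y=0$, so they have every class. These are the only terms in $(\pd_y^2+\pd_\theta^2)g^\sharp$. The other terms in $y\,\pd^2g^\sharp$ are constant multiples of
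\[
\chi(y)\,\abs y\abs D\,e^{-\abs y\abs D}g_1,\qquad g_1\in\{Dg,\abs Dg\}.
\]
Here $g_1$ has class $s-\frac32$, and we apply \eqref{ext} with $\rho(\xi)=\xi e^{-\xi}$ for $\xi\ge0$.

\emph{Step 2: $\dive(A\nabla g^\sharp)$ has class $s-1$ on each side.} Let $a:=(\det\pd\Psi)(\pd\Psi)^{-1}(\pd\Psi)^{-\top}$, which has class $s$ on $(-\delta,\delta)\times\T$. By \eqref{CR}, the matrix $\pd\Psi$ is a positive multiple of a rotation at $y=0$. Hence $a=I$ there, and
\[
\frac{a-I}{y}=\int_0^1(\pd_ya)(\tau y,\theta)\,d\tau .
\]
The substitution $y\mapsto\tau y$ has norm $O(\tau^{-1/2})$ on $H^r((-\delta,\delta)\times\T)$. This is clear for integers $r\ge0$, and follows for real $r\ge0$ by interpolation. Since $\tau^{-1/2}$ is integrable, $(a-I)/y$ has class $s-1$. This is Hardy's inequality. In the coordinates $(y,\theta)$, with summation over $i,j$,
\[
(\det\pd X)\,\dive(A\nabla g^\sharp)=\pd_i(a^{ij}\pd_jg^\sharp)
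=(\pd_y^2+\pd_\theta^2)g^\sharp+\frac{(a-I)^{ij}}{y}\;y\,\pd_i\pd_jg^\sharp+(\pd_ia^{ij})\,\pd_jg^\sharp .
\]
By \eqref{gsharp}, every factor on the right has class $s-1$. The claim follows from (R2).

\emph{Step 3: subtraction.} Put $q_-:=\ul p-g^\sharp$ on $\Omega_*$ and $q_+:=\ul P-g^\sharp$ on $\cC$. The components of $\vH$ are harmonic, so $\Delta P=\abs{\nabla\vH}^2$. Therefore
\begin{align*}
\dive(A\nabla q_-)&=-(\det\nabla\Phi)\,\ul{\tr(\nabla\vz_+\nabla\vz_-)}-\dive(A\nabla g^\sharp),\\
\dive(A\nabla q_+)&=(\det\nabla\Phi)\,\ul{\abs{\nabla\vH}^2}-\dive(A\nabla g^\sharp).
\end{align*}
Both right sides have class $s-1$. Both $q_\pm$ vanish on $\Gamma_*$, and $q_+=\ul P$ has every class on $\{y=\delta\}$. By Corollary \ref{cor ell}, $q_\pm$ have class $s+1$. In particular, $\ul p$ has class $s$.

By \eqref{CR}, the derivative $\vm\cdot\nabla$ on $\Gamma_f$ is pulled back to $\pd_y$. The one-sided derivatives $\pd_yg^\sharp|_{y=0\mp}=\pm\abs Dg$ cancel, so
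\[
\Pi=\pd_y\ul p\,|_{y=0-}+\pd_y\ul P\,|_{y=0+}=\pd_yq_-|_{y=0-}+\pd_yq_+|_{y=0+}.
\]
The right side has class $s-\frac12$.
\end{proof}

\section{Linear Propagation Estimates}\label{sec lin}

Consider, for $0\le t\le T\le1$, the linear system
\begin{equation}\label{lin}
\begin{cases}
\pd_tf=\phi,\qquad\pd_t\phi+2c\,\pd_\theta\phi+(c^2-\mu)\,\pd_\theta^2f=G&\text{on }\T,\\
\pd_t\omega_\pm+\vW_\mp\cdot\nabla\omega_\pm=F_\pm&\text{in }\Omega_*.
\end{cases}
\end{equation}
We abbreviate it as $\pd_tU+\scA U=\scF$, where $\scF=(0,G,F_+,F_-)$.

\begin{prop}\label{prop lin}
Let $c,\mu\in L^\infty_tH^{s-\frac12}\cap\Lip_tL^\infty$ and $\vW_\pm\in L^\infty_tH^s\cap\Lip_tL^\infty$ have norms at most $\Lambda_1$. Suppose that $\vW_\pm$ are tangent to $\Gamma_*$, that $\mu>0$, and that $\abs c+\mu+\mu^{-1}\le\Lambda_0$. Let $k\in\{0,1\}$, $U(0)\in\X^{s-k}$, and $\scF\in L^\infty_t\X^{s-k}$. Then \eqref{lin} has a unique solution $U\in C^0_t\X^{s-k}$, and
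\[
\norm{U(t)}_{\X^{s-k}}\le C_0e^{C_1t}\Big(\norm{U(0)}_{\X^{s-k}}+\int_0^t\norm\scF_{\X^{s-k}}\,dt'\Big),
\]
where $C_0=C_0(\Lambda_0)\ge1$ and $C_1=C_1(\Lambda_0,\Lambda_1)$.
\end{prop}

\begin{proof}
\emph{Symmetrizable systems.} Consider $\pd_tu+\sum_jQ_j\pd_ju=F$ on a $d$-dimensional torus. Assume that $Q_j$ and a symmetric matrix $\Sigma>0$ are Lipschitz in $(t,x)$, and that each $\Sigma Q_j$ is symmetric. Friedrichs' theorem (\cite{Fr}; see also \cite[Ch.~7]{Met}) states that for $u(0)\in L^2$ and $F\in L^1_tL^2$ there is a unique solution $u\in C^0_tL^2$. It satisfies, with $\sigma=0$,
\begin{equation}\label{Fried}
\norm{u(t)}_{H^\sigma}\le C_0e^{C_1t}\Big(\norm{u(0)}_{H^\sigma}+\int_0^t\norm F_{H^\sigma}\,dt'\Big).
\end{equation}
Here $C_0$ depends only on the upper and lower bounds for $\Sigma$, and $C_1$ also on the Lipschitz norms.

If moreover $Q_j\in L^\infty_tH^r$ with $r>1+d/2$, the same holds in $H^\sigma$ for $0\le\sigma\le r$, with $C_1$ depending on this norm too. Indeed, separating the cases $\abs{\xi-\eta}\le\frac12\abs\eta$ and $\abs{\xi-\eta}>\frac12\abs\eta$ gives
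\[
\abs{\langle\xi\rangle^\sigma-\langle\eta\rangle^\sigma}\,\abs\eta\lesssim\langle\xi-\eta\rangle\langle\eta\rangle^\sigma+\langle\xi-\eta\rangle^r\langle\eta\rangle^{\sigma+1-r}.
\]
By Young's inequality, $[\langle\nabla\rangle^\sigma,Q_j]\pd_j\langle\nabla\rangle^{-\sigma}$ is bounded on $L^2$. So the equation for $\langle\nabla\rangle^\sigma u$ is a bounded perturbation of the $L^2$ problem, and Picard iteration and Gronwall's inequality apply.

\emph{The wave equation.} For $u=(\phi,\pd_\theta f)$, take
\[
Q=\begin{pmatrix}2c&c^2-\mu\\-1&0\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}1&c\\c&c^2+\mu\end{pmatrix},\qquad
\Sigma Q=\begin{pmatrix}c&c^2-\mu\\c^2-\mu&c^3-c\mu\end{pmatrix}.
\]
Since $\det\Sigma=\mu$, the bounds for $\Sigma$ depend only on $\Lambda_0$. Apply \eqref{Fried} with $d=1$, $r=s-\frac12$, and $\sigma=r-k$. Then set $f=f(0)+\int_0^t\phi\,dt'$. The second row of the system shows that $\pd_\theta f$ is indeed the second component of $u$.

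\emph{The transport equations.} Extend $\vW_\pm$, $F_\pm$, and $\omega_\pm(0)$ to a large torus by a linear extension operator that is bounded on $L^\infty$ and on the Sobolev spaces involved. Apply \eqref{Fried} with $d=2$, $\Sigma=1$, $r=s$, and $\sigma=s-1-k$, and restrict to $\Omega_*$. By tangency, the flows of $\vW_\pm$ preserve $\Omega_*$. Any solution in $\Omega_*$ is obtained by integration along these flows, so it is unique.
\end{proof}

\section{Construction of Iterates}\label{sec ite}

\subsection{Equations in the Reference Frame}

Insert $\gamma=\gamma_*+f\nu$ and $\pd_tf=\phi$ into \eqref{wave}, and divide by $\nu\cdot\vm$. Pull \eqref{curl} back by $\Phi$, using $\pd_t\Phi=E\phi$. The result is the system \eqref{lin}, with $c,\mu$ as in Proposition \ref{prop fields} and
\begin{gather*}
G=-\frac{\Pi+\vm\cdot\big[2c\,\phi\,\nu'+(c^2-\mu)(\gamma_*''+2\,\pd_\theta f\,\nu'+f\nu'')\big]}{\nu\cdot\vm},\\
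\vW_\pm=(\nabla\Phi)^{-1}(\ul{\vz_\pm}-E\phi),\qquad F_\pm=-\ul{\cB_\pm}.
\end{gather*}
All these quantities are functions of the state, so the system has the form
\begin{equation}\label{red}
\pd_tU+\scA(Z)U=\scF(Z),\qquad Z(t)=(U(t),\cJ(t)).
\end{equation}
On $\Gamma_*$ we have $\vW_\pm=(c\pm b)\gamma_*'$, which is tangent to $\Gamma_*$.

By Propositions \ref{prop fields} and \ref{prop key}, the functions $c,\mu,G$ have class $s-\frac12$, the fields $\vW_\pm$ have class $s$, and $F_\pm$ have class $s-1$. Together with \eqref{prod}, this gives, for states of $\X^s$ norm at most $M$ and all $V\in\X^s$,
\begin{gather}
\norm{\scF(Z)}_{\X^s}\le C_M,\qquad\norm{\scA(Z)V}_{\X^{s-1}}\le C_M\norm V_{\X^s},\label{bound}\\
\norm{\scF(Z)-\scF(\wt Z)}_{\X^{s-1}}+\norm{(\scA(Z)-\scA(\wt Z))V}_{\X^{s-1}}\le C_M(1+\norm V_{\X^s})\norm{Z-\wt Z}_{\X^{s-1}}.\label{diff}
\end{gather}

\subsection{Solutions to the Plasma-Vacuum Problem}

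Let $f$ be admissible, and let $\vv,\vh\in H^s(\Omega_f)$ be divergence free with $\vh\cdot\vn=0$. We associate with them
\begin{equation}\label{data}
U=\Big(f,\ \frac{(\vv\circ\gamma)\cdot\vm}{\nu\cdot\vm},\ \ul{\curl(\vv+\vh)},\ \ul{\curl(\vv-\vh)}\Big).
\end{equation}
For this $U$ we have $\beta=0$, and Proposition \ref{prop fields} returns $\vv$ and $\vh$. By \eqref{prod}, the map $(f,\ul\vv,\ul\vh)\mapsto U$ is Lipschitz on bounded subsets of $H^{s+\frac12}\times H^s\times H^s$, both at the level $s$ and at the level $s-1$. Proposition \ref{prop fields} gives the same for its inverse. In particular, on bounded sets,
\begin{equation}\label{dist}
\fkd\simeq\norm{U-\wt U}_{\X^{s-1}}.
\end{equation}
Let $U_0$ be associated with the initial data.

\begin{prop}\label{prop equiv}
Solutions of \eqref{PV} in the class of Theorem \ref{thm}{\upshape(i)} with admissible height correspond, by \eqref{data}, one-to-one to solutions $U\in C^0_t\X^s$ of \eqref{red} with admissible height and $U(0)=U_0$.
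\end{prop}

\begin{proof}
Let $U$ solve \eqref{red}. By \eqref{bound}, $Z$ is Lipschitz in time for the $\X^{s-1}$ norm. Hence each quantity of class $\sigma$ belongs to $C^0_tH^\sigma\cap\Lip_tH^{\sigma-1}$. The fields of Propositions \ref{prop fields} and \ref{prop key} satisfy \eqref{Max} and \eqref{BC} by construction, and they satisfy \eqref{MHD} by Lemma \ref{lem equiv}.

Conversely, take a solution of \eqref{PV} and define $U\in C^0_t\X^s$ by \eqref{data}. The condition $\vv\cdot\vn=\mathfrak s$ gives $\pd_tf=\phi$. The fields $\vv,\vh,\vH$ are those of Proposition \ref{prop fields}. The divergence of the momentum equation shows that $p$ is the pressure of Proposition \ref{prop key}. Therefore
\[
\pd_t\ul{\vz_\pm}=-\vW_\mp\cdot\nabla\ul{\vz_\pm}-\ul{\nabla p}\in L^\infty_tH^{s-1},
\]
and \eqref{data} gives $\pd_t\phi\in L^\infty_tH^{s-\frac32}$. So Lemma \ref{lem equiv} applies and yields \eqref{red}.
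\end{proof}

\subsection{Iterative Process}

Let $M_0\ge1$ bound $\norm{U_0}_{\X^s}+\norm\cJ_{\Lip_tL^2}$. At $t=0$,
\[
\mu=\frac{\abs{\vh_0}^2+\abs{\vH_0}^2}{\abs{\pd_\theta\gamma}^2}\ge\frac{2\lambda_0^2}{\abs{\pd_\theta\gamma}^2}.
\]
Hence $\abs c+\mu+\mu^{-1}\le\frac12\Lambda_0$ at $t=0$, for some $\Lambda_0=\Lambda_0(M_0,\lambda_0)$. We choose, in this order,
\[
M:=2C_0(\Lambda_0)M_0,\qquad C_*:=C_{M+M_0},\qquad L:=C_*(1+M),
\]
where $C_{M+M_0}$ is the constant in \eqref{bound}--\eqref{diff}. The time $T\le\min\{1,T_0\}$ is chosen last, and its smallness depends only on $M_0$ and $\lambda_0$.

Let $\fkX$ be the set of paths $U\colon[0,T]\to\X^s$ such that
\[
U(0)=U_0,\qquad\norm{U(t)}_{\X^s}\le M,\qquad\norm{U(t)-U(t')}_{\X^{s-1}}\le L\abs{t-t'}.
\]
It contains the constant path. It is complete for the $C^0_t\X^{s-1}$ distance, because closed balls of $\X^s$ are weakly compact. For $U\in\fkX$, we define $\fkT U:=V$ by the linear problem
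\begin{equation}\label{ite}
\pd_tV+\scA(Z)V=\scF(Z),\qquad V(0)=U_0,\qquad Z=(U,\cJ).
\end{equation}

\section{Estimates for the Iterations}\label{sec est}

\subsection{Bounds for the Iterations}

We show that $\fkT$ is well defined and maps $\fkX$ into itself when $T$ is small. Let $U\in\fkX$. Since $H^{s-\frac12}(\T)\subset C^1$, we have $\norm{f(t)}_{C^1}\le1/(4K)+CLT$. Thus $f(t)$ is admissible for small $T$. Moreover,
\[
\norm{Z(t)-Z(t')}_{\X^{s-1}}\le(L+M_0)\abs{t-t'}.
\]
The spaces $H^{s-\frac32}(\T)$ and $H^{s-1}(\Omega_*)$ embed in $L^\infty$. So $c$, $\mu$, $\vW_\pm$, $\vh\circ\gamma$, and $\vH\circ\gamma$ are bounded in $\Lip_tL^\infty$, uniformly over $\fkX$. After decreasing $T$ we get
\begin{equation}\label{nondeg}
\mu>0,\qquad\abs c+\mu+\mu^{-1}\le\Lambda_0,\qquad\abs{\vh\circ\gamma}+\abs{\vH\circ\gamma}\ge\lambda_0\qquad\text{on }[0,T]\times\T .
\end{equation}
The source $\scF(Z)$ is bounded in $\X^s$ and continuous in $\X^{s-1}$, hence measurable in $\X^s$. By Proposition \ref{prop lin}, problem \eqref{ite} has a unique solution $V\in C^0_t\X^s$. For small $T$, that proposition and \eqref{bound} give
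\[
\norm{V(t)}_{\X^s}\le C_0e^{C_1T}(M_0+C_*T)\le M,\qquad\norm{\pd_tV}_{\X^{s-1}}\le C_*(1+M)=L .
\]
Thus $\fkT U\in\fkX\cap C^0_t\X^s$.

\subsection{Difference Estimates}

Take two sets of data with the same $M_0$ and $\lambda_0$. Let $U,\wt U$ be paths in the corresponding sets, and let $V,\wt V$ be their images. Then
\[
(\pd_t+\scA(Z))(V-\wt V)=\scF(Z)-\scF(\wt Z)-(\scA(Z)-\scA(\wt Z))\wt V,
\]
and the first component of the right side is zero. Proposition \ref{prop lin} with $k=1$ and \eqref{diff} give
\begin{equation}\label{final}
\norm{(V-\wt V)(t)}_{\X^{s-1}}\le C\Big(\norm{U_0-\wt U_0}_{\X^{s-1}}+\int_0^t\big(\norm{U-\wt U}_{\X^{s-1}}+\norm{\cJ-\wt\cJ}_{L^2(\cS)}\big)\,dt'\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm}{\upshape(i)--(ii)}]
\emph{Existence.} For equal data and $CT\le\frac12$, estimate \eqref{final} shows that $\fkT$ is a contraction. Its fixed point lies in $C^0_t\X^s$ and solves \eqref{red}. By Proposition \ref{prop equiv}, it gives a solution of \eqref{PV} in the stated class. The lower bound for the magnetic fields is in \eqref{nondeg}. Proposition \ref{prop fields} gives $\ul\vH\in C^0_tH^s(\cC)$. On the rest of the vacuum, away from $\cS$, continuity in $H^s$ follows from \eqref{H1} and interior estimates for harmonic functions.

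\emph{Dependence on the data.} Apply \eqref{final} to two fixed points, so that $V=U$ and $\wt V=\wt U$. Gronwall's inequality and \eqref{dist} give (ii).

\emph{Uniqueness.} Suppose that a second solution with the same data agrees with ours on $[0,t_0]$, where $0\le t_0<T$. Admissibility is an open condition, so its interface is an admissible graph on a slightly longer interval. There it defines a solution $\wt U\in C^0_t\X^s$ of \eqref{red}, by Proposition \ref{prop equiv}. The proof of \eqref{final} applies Proposition \ref{prop lin} only to $\scA(Z)$, and needs only an $\X^s$ bound for $\wt U$ and $\wt V$. So \eqref{final} holds with $V=U$, $\wt V=\wt U$, and a possibly larger $C$. Gronwall's inequality gives $\wt U=U$ on the longer interval. By continuity, the two solutions agree on $[0,T]$.
\end{proof}

\appendix
\section{The Vacuum Field near the Wall}\label{app}

\begin{proof}[Proof of Theorem \ref{thm}{\upshape(iii)}]
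This is the usual regularity of the Neumann problem on a fixed curve. Let $r>1$, and let $\gamma_\cS\in H^{r+\frac12}(\T)$ parametrize $\cS$ counterclockwise with constant speed. By \eqref{ext}, the map $Y:=e^{yD-y^2D^2}\gamma_\cS$ is of class $H^{r+1}\subset C^1$, and $\pd_yY=-i\pd_\theta Y\neq0$ at $y=0$. So for small $\varepsilon$ it is a diffeomorphism from $[-2\varepsilon,0]\times\T$ onto an inner collar of $\cS$, on which every $\Phi_f$ is the identity. Write $\cC_\varepsilon:=Y((-\varepsilon,0)\times\T)$. We claim that every harmonic $\psi\in H^1(\cC_{2\varepsilon})$ with $\nabla_\vN\psi=\cJ$ on $\cS$ satisfies
\begin{equation}\label{wall}
\norm\psi_{H^{r+1}(\cC_\varepsilon)}\lesssim\norm\cJ_{H^{r-\frac12}(\cS)}+\norm\psi_{H^1(\cC_{2\varepsilon})}.
\end{equation}

Fix $x_0\in\Omega_*$. The function $\log\abs{x-x_0}$ is smooth near the collar, and its normal derivative lies in $H^{r-\frac12}(\cS)$. After subtracting a multiple of it, we may assume that $\int_\cS\cJ=0$. Then $\psi$ has a single-valued harmonic conjugate $\psi^*$, which we take with mean zero. Its trace on $\cS$ is a primitive of $\cJ$, so it lies in $H^{r+\frac12}$. Its trace on $Y(\{-\varepsilon\}\times\T)$ is controlled in $H^{r+\frac12}$ by interior estimates. Pull back by $Y$, and identify $(-\varepsilon,0)\times\T$ with a planar annulus through $e^{y+i\theta}$. We obtain a Dirichlet problem for $\psi^*\circ Y$ with coefficients in $H^r$. Lemma \ref{lem ell} and $\nabla\psi^*=\nabla^\perp\psi$ give \eqref{wall}.

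Estimate \eqref{wall} is linear. We apply it to $\psi$, to $\psi(t)-\psi(t')$, and to $\psi-\wt\psi$, with $r=s-1$ or $r=s$ according to the hypothesis on $\cS$. Together with \eqref{H1}, Proposition \ref{prop fields}, interior estimates, and \eqref{dist}, this proves (iii).
\end{proof}

\begin{remark}
The hypothesis $\cS\in H^{s-\frac12}$ does not imply $\vH\in H^s(\cV_t)$. Let $s\ge3$, let $\cS\in H^{s-\frac12}$ have no subarc of class $H^{s+\frac12}$, and let $\cJ\equiv1$. Suppose that $\vH\in H^s(\cV_t)$. Then its trace on $\cS$ lies in $H^{s-\frac12}$, as one sees by composing with $Y\in H^s$. If $\tau=i\vN$ is the unit tangent and $\eta=\vH\cdot\vN$, the wall condition reads $\vH=(1-i\eta)\tau$. If $\eta\equiv0$, then $\tau=\vH$. Otherwise, on a subarc where $\eta\ne0$,
\[
\tau=\frac{\vH}{1\mp i\sqrt{\abs\vH^2-1}}
\]
with a fixed sign and $\abs\vH>1$. In both cases $\tau\in H^{s-\frac12}$ on a subarc. That subarc is then of class $H^{s+\frac12}$, a contradiction.
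\end{remark}

\end{document}
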